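\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}

\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\V}{{\mathcal V}}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[Abelian tolerances and weak difference terms]
{Why do abelian tolerances detect\\ a weak difference term?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B05; Secondary: 08A05}
\keywords{abelian tolerance, Taylor term, weak difference term}

\begin{abstract}
Kearnes and Kiss proved that a variety with a Taylor term has a weak
difference term exactly when its abelian tolerances generate abelian
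congruences. We derive their theorem, in full, directly from the term
condition.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The main result of the 2024 paper \cite{kk} of Kearnes and Kiss is the
following.
\medskip

\noindent
{\bf Theorem 3.1 of \cite{kk}.}
For a variety with a Taylor term, these four conditions are equivalent:
(1) there is a weak difference term;
(2) there is a weak difference term for tolerances;
(3) abelian tolerances are congruences;
(4) abelian tolerances generate abelian congruences.
\medskip

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are easy. For the
other two, the proof in \cite{kk}, which is the only one we know, rests
on three earlier theorems. We state the parts that are used there.
\medskip

\noindent
{\bf From Theorem 4.8 of \cite{ks}.}
Having a weak difference term is equivalent to an idempotent Maltsev
condition.
\medskip

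\noindent
{\bf From Theorem 4.5 of \cite{relative}.}
If a variety has no weak difference term, then one of its members has
congruences $\beta$ and $\delta<\theta$ such that $\beta\wedge\theta=0$
and $\beta\vee\delta=\beta\vee\theta$ is abelian.
\medskip

\noindent
{\bf From Theorem 4.16 (2) of \cite{shape}.}
In a variety with a Taylor term, such a pentagon of congruences never
satisfies $\C(\beta,\theta;\delta)$.
\medskip

The first of these is needed for (1)$\Rightarrow$(2), in order to pass to
the idempotent reduct. Kearnes and Szendrei obtain it from their theorem
that the linear and symmetric commutators agree in varieties with a Taylor
term. The second and third are needed for (4)$\Rightarrow$(1).

The proof given here uses none of the three, and involves no Maltsev
conditions, reducts or forbidden sublattices. Its only prerequisites are
free algebras and the description of generated congruences by unary
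polynomials. Section~\ref{taylor} has two short lemmas about the Taylor
term, and Section~\ref{mainproof} applies them to the free algebra on two
generators. Section~\ref{after}, which is not needed for the main theorem,
recovers the other two characterizations in \cite{kk}.

Several ideas are borrowed. The proofs of
(2)$\Rightarrow$(3)$\Rightarrow$(4), and the use of the abelian tolerance
in (P3) below, come from \cite{kk}. Applying the term condition to a Taylor
term one place at a time is a standard device (see \cite{ks} and
\cite[Chapter~3]{shape}). Lemma~\ref{twoterm} is a version for tolerances
of the two-term condition, which for congruences follows from \cite{ks}.
Extending an equivalence relation from a subset by means of unary
polynomials, as we do in (1)$\Rightarrow$(2), is familiar from
\cite[Chapter~2]{hm}. The four-generated configuration in
(4)$\Rightarrow$(1) is modeled on that of Day \cite{day}, and
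Claim~\ref{shift} is an instance of Gumm's shifting property \cite{gumm}.
That modularity yields a Maltsev operation on abelian congruences goes
back to Herrmann, Gumm and Taylor \cite{herrmann,gumm,taylor}, and
Theorem~4.5 of \cite{relative} is Kearnes's form of this principle for
weak difference terms. Claim~\ref{saturate} proves the case we need with
one application of the term condition.

\section{What does the Taylor term do?}\label{taylor}

A \emph{tolerance} $T$ on an algebra is a compatible binary relation that
is reflexive and symmetric. A \emph{$T,T$-matrix} is a matrix
\[
\begin{bmatrix}
h(\wec a,\wec u)&h(\wec a,\wec v)\\
h(\wec b,\wec u)&h(\wec b,\wec v)
\end{bmatrix},
\]
where $h$ is a polynomial, and $\wec a\mathrel T\wec b$ and
$\wec u\mathrel T\wec v$ coordinatewise. For a congruence $\delta$, we
write $\C(T,T;\delta)$ if every such matrix whose top row lies in $\delta$
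has its bottom row in $\delta$. We call $T$ \emph{abelian} if it satisfies
$\C(T,T;0)$, the \emph{term condition}. For congruences
$\delta\leq\theta$, the relation $\C(\theta,\theta;\delta)$ says that
$\theta/\delta$ is abelian. The least such $\delta$, which is the
intersection of all of them, is denoted $[\theta,\theta]$. We use three
elementary properties of these notions.

\begin{enumerate}
\item[(P1)]
\emph{Let $\theta=\Cg(x,y)$. Then $\C(\theta,\theta;\delta)$ holds if, for
all polynomials $h$ and all $\wec u\mathrel\theta\wec v$,}
\[
h(x,\wec u)\mathrel\delta h(x,\wec v)
\iff
h(y,\wec u)\mathrel\delta h(y,\wec v).
\]
Indeed, the pairs that share this property of $(x,y)$ form an equivalence
relation closed under unary polynomials, so they include all pairs in
$\theta$. Now pass from the top row of a matrix to the bottom row by
changing one argument at a time.
\smallskip

\item[(P2)]
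\emph{If a homomorphism $\varphi$ maps a congruence $\theta$ into an
abelian congruence, then $[\theta,\theta]\leq\ker\varphi$.}
Indeed, applying $\varphi$ to the $\theta,\theta$-matrices gives
$\C(\theta,\theta;\theta\wedge\ker\varphi)$.
\smallskip

\item[(P3)]
\emph{If $\beta,\delta$ are congruences on $\m B$, $\beta$ is abelian and
$\beta\wedge\delta=0$, then the image $T$ of $\beta$ in $\m B/\delta$ is
an abelian tolerance that generates $(\beta\vee\delta)/\delta$.}
Only the term condition needs checking. A $T,T$-matrix with equal top
entries lifts to a $\beta,\beta$-matrix whose top row lies in
$\beta\wedge\delta=0$, and the bottom entries of this lift are therefore
equal.
\end{enumerate}

For the rest of this section, $\V$ is a variety with a \emph{Taylor term}
$t(x_1,\ldots,x_n)$. Thus $t$ is idempotent, and for each $i$ some
identity $t(\ldots)\approx t(\ldots)$, with variables as arguments and
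with different variables in the two $i$-th places, holds in $\V$. After
identifying variables we may assume that only $x$ and $y$ occur in it,
with $x$ in the $i$-th place on the left and $y$ in the $i$-th place on
the right. Replace these two occurrences by a new variable $z$, and call
the resulting left and right sides $f_i(z,x,y)$ and $g_i(z,x,y)$. Then
$\V$ satisfies
\begin{equation}\label{ids}
f_i(x,x,y)\approx g_i(y,x,y)
\qquad\text{and}\qquad
f_i(z,x,x)\approx g_i(z,x,x).
\end{equation}
The first is the $i$-th Taylor identity, and both sides of the second are
the term $t(x,\ldots,x,z,x,\ldots,x)$.

\begin{lm}\label{cancel}
Let $T$ be an abelian tolerance on $\m A\in\V$, and let $c,d,e$ be
pairwise $T$-related. If $f_i(c,c,d)=g_i(e,c,d)$ for every $i$, then
$d=e$.
\end{lm}

\begin{proof}
By \eqref{ids} we have $g_i(d,c,d)=g_i(e,c,d)$. So, for one choice of the
other arguments from $\{c,d\}$, changing the $i$-th argument of $t$ from
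$d$ to $e$ does not change its value. By the term condition the same holds
for every choice of the other arguments from $\{d,e\}$. Hence
\[
d=t(d,d,\ldots,d)=t(e,d,\ldots,d)=\cdots=t(e,e,\ldots,e)=e.\qedhere
\]
\end{proof}

\begin{lm}\label{twoterm}
Let $T$ be an abelian tolerance on $\m A\in\V$, let
$(a_0,a_1)$ and $(b_0,b_1)$ lie in $T$, and let $p,q$ be binary
polynomials that agree at $(a_0,b_0)$, $(a_0,b_1)$ and $(a_1,b_0)$. If
$d=p(a_1,b_1)$ and $e=q(a_1,b_1)$ are $T$-related, then $d=e$.
\end{lm}

\begin{proof}
The element $c=p(a_1,b_0)=q(a_1,b_0)$ is $T$-related to both $d$ and $e$.
Fix $i$. For $r\in\{p,q\}$ and $j\in\{0,1\}$ consider the equation
\[
E(r,j):\qquad
f_i\bigl(r(a_j,b_0),c,d\bigr)=g_i\bigl(r(a_j,b_1),c,d\bigr).
\]
It has the form $h(a_j,\wec u)=h(a_j,\wec v)$, where
$h(z,\wec y)=t(y_1,\ldots,r(z,y_i),\ldots,y_n)$ and
$\wec u\mathrel T\wec v$. So $E(r,0)\Leftrightarrow E(r,1)$ by the term
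condition. Now $E(p,1)$ holds by \eqref{ids}, and
$E(p,0)\Leftrightarrow E(q,0)$ because $p$ and $q$ agree at $(a_0,b_0)$
and $(a_0,b_1)$. Therefore $E(q,1)$ holds, that is,
$f_i(c,c,d)=g_i(e,c,d)$. Apply Lemma~\ref{cancel}.
\end{proof}

\section{The Main Proof}\label{mainproof}

A term $w(x,y,z)$ is a \emph{weak difference term} for $\V$ if
\begin{equation}\label{wdt}
w(a,a,b)=b=w(b,a,a)
\end{equation}
for every pair $(a,b)$ in an abelian congruence of a member of $\V$.

\begin{thm}[Kearnes and Kiss]\label{main}
If the variety $\V$ has a Taylor term, then these conditions are
equivalent.
\begin{enumerate}
\item[(1)] There is a weak difference term for $\V$.
\item[(2)] Some term $w$ satisfies \eqref{wdt} for every pair $(a,b)$ in
an abelian tolerance of a member of $\V$.
\item[(3)] Every abelian tolerance of a member of $\V$ is a congruence.
\item[(4)] Every abelian tolerance of a member of $\V$ generates an
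abelian congruence.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\m F$ be the free algebra of $\V$ on $\{x,y\}$, and let
$\theta=\Cg^{\m F}(x,y)$. We treat the elements of $F$ as binary terms. If
$u\mathrel\theta v$, then $\V$ satisfies $u(x,x)\approx v(x,x)$. In
particular, the terms in the class $I=x/\theta$ are idempotent.
\medskip

(1)$\Rightarrow$(2).
Let $w$ be a weak difference term, let $T$ be an abelian tolerance on
$\m A\in\V$, and let $(a,b)\in T$. Let $\varphi\colon\m F\to\m A$ be the
homomorphism $u\mapsto u(a,b)$. Any two elements of $\varphi(I)$ are
$T$-related: if $u,v\in I$, then $T$ contains $(u(a,b),a)$ and
$(u(a,b),b)$ because $u$ is idempotent, and applying $v$ to these two
pairs gives $(u(a,b),v(a,b))$.

Define $u\mathrel\delta v$ to mean that $u\mathrel\theta v$ and that
$\varphi(k(u))=\varphi(k(v))$ for every unary polynomial $k$ of $\m F$
that maps the class $u/\theta$ into $I$. This is an equivalence relation
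closed under unary polynomials, so it is a congruence.

\begin{clm}\label{abelian}
$\theta/\delta$ is abelian.
\end{clm}

\cproof
We use (P1). Let $h$ be a polynomial of $\m F$ and let
$\wec u\mathrel\theta\wec v$. The four values of $h$ that appear in (P1)
lie in one $\theta$-class. Let $k$ be any unary polynomial mapping that
class into $I$, and write $kh$ for the composite. It suffices to show that
\begin{equation}\label{goal}
\varphi(kh(x,\wec u))=\varphi(kh(x,\wec v))
\iff
\varphi(kh(y,\wec u))=\varphi(kh(y,\wec v)).
\end{equation}
Apply $\varphi$ to the constants of $kh$ to get a polynomial $H$ of
$\m A$, and put
\[
p(z,z')=H(z,\wec u(a,z')),\qquad q(z,z')=H(z,\wec v(a,z')).
\]
Then \eqref{goal} reads $p(a,b)=q(a,b)\Leftrightarrow p(b,b)=q(b,b)$.
These four elements lie in $\varphi(I)$, so they are pairwise $T$-related.
Moreover, $p$ and $q$ agree at $(a,a)$ and $(b,a)$, since
$\wec u(a,a)=\wec v(a,a)$. Both directions of \eqref{goal} now follow from
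Lemma~\ref{twoterm}, with $(b_0,b_1)=(a,b)$ and with $(a_0,a_1)$ equal to
$(a,b)$ or $(b,a)$.
\cqed

By the claim, $w(x,x,y)\mathrel\delta y\mathrel\delta w(y,x,x)$. Since
$y\in I$, we may take $k$ to be the identity in the definition of
$\delta$, and we obtain \eqref{wdt}.
\medskip

(2)$\Rightarrow$(3).
If $T$ is an abelian tolerance and $a\mathrel T b\mathrel T c$, then
$a=w(a,b,b)\mathrel T w(b,b,c)=c$.
\medskip

(3)$\Rightarrow$(4) is immediate.
\medskip

(4)$\Rightarrow$(1).
This time let $\m A=\m F/[\theta,\theta]$, let $a,b$ be the images of
$x,y$, and let $\alpha$ be the abelian congruence
$\theta/[\theta,\theta]$. By (P2),
\begin{enumerate}
\item[($*$)]
two binary terms that agree at $(a,b)$ agree at every pair in an abelian
congruence of a member of $\V$.
\end{enumerate}
Let $\m R$ be the subalgebra of $\m A^2$ generated by $(a,a),(a,b),(b,b)$.
Our goal is to show that $(b,a)\in R$. For then some term $w$ satisfies
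$w(a,a,b)=b$ and $w(a,b,b)=a$, and ($*$) makes $w$ a weak difference term.

Let $\m B$ be the subalgebra of $\m A^2$ generated by all four pairs in
$\{a,b\}^2$, so that $R\subseteq B\subseteq\alpha$, and now let
$\delta=\Cg^{\m B}\bigl((a,a),(a,b)\bigr)$.

\begin{clm}\label{shift}
$(b,a)\mathrel\delta(b,b)$.
\end{clm}

\cproof
Let $\beta$ be the kernel of the second projection of $\m B$. It is
abelian, because $\beta$-related pairs have $\alpha$-related first
coordinates and equal second coordinates. Also $\beta\wedge\delta=0$,
because $\delta$ lies below the kernel of the first projection. By (P3)
and (4), the congruence $(\beta\vee\delta)/\delta$ is abelian.

Put $c=(a,a)$, $c'=(a,b)$, $d=(b,a)$ and $e=(b,b)$. They lie in one class
of $\beta\vee\delta$, since
$d\mathrel\beta c\mathrel\delta c'\mathrel\beta e$. Using the two
identities \eqref{ids}, one in each coordinate, we get
\begin{align*}
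f_i(c,c,d)\mathrel\delta f_i(c',c,d)
&=\bigl(f_i(a,a,b),\,f_i(b,a,a)\bigr)\\
&=\bigl(g_i(b,a,b),\,g_i(b,a,a)\bigr)=g_i(e,c,d)
\end{align*}
for every $i$. Lemma~\ref{cancel}, applied to $(\beta\vee\delta)/\delta$
on $\m B/\delta$, gives $d\mathrel\delta e$.
\cqed

\begin{clm}\label{saturate}
The set $P=R\cap(\{b\}\times A)$ is a union of $\delta$-classes.
\end{clm}

\cproof
As $\delta$ is generated by $\bigl((a,a),(a,b)\bigr)$, it suffices to show
that $k((a,u))\in P$ implies $k((a,v))\in P$ whenever $u,v\in\{a,b\}$ and
$k$ is a unary polynomial of $\m B$. Choose a term $s$ with
\[
k(z)=s\bigl(z,(a,a),(a,b),(b,a),(b,b)\bigr),
\]
and suppose that $k((a,u))=(b,m)\in R$. In coordinates,
\[
s(a,a,a,b,b)=b\qquad\text{and}\qquad s(u,a,b,a,b)=m.
\]
The elements $a,b,m$ lie in one $\alpha$-class, so ($*$) transfers the
first equation from $(a,b)$ to $(u,m)$. Thus
$s(u,u,u,m,m)=m=s(u,a,b,a,b)$. By the term condition for $\alpha$, we may
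change the first argument to get $s(v,u,u,m,m)=s(v,a,b,a,b)$. Therefore
\[
k((a,v))=s\bigl((a,v),(a,u),(a,u),(b,m),(b,m)\bigr).
\]
All five arguments on the right belong to $R$, and the value has first
coordinate $b$. Hence $k((a,v))\in P$.
\cqed

Since $(b,b)\in P$, the two claims give $(b,a)\in P\subseteq R$.
\end{proof}

\section{Afterword}\label{after}

Write $\mathscr W$ for the existence of a weak difference term.
Theorem~5.1 of \cite{kk} compares $\mathscr W$ with two more properties,
each required of all congruences of all members of a variety.
\begin{enumerate}
\item[$\mathscr B$:]
$\beta/(\beta\wedge\delta)$ is abelian if and only if
$(\beta\vee\delta)/\delta$ is abelian.
\item[$\mathscr C$:]
If $\beta/(\beta\wedge\delta)$ is abelian,
$\delta\leq\delta'\leq\beta\vee\delta$ and
$\beta\wedge\delta'=\beta\wedge\delta$, then $\delta=\delta'$.
(Otherwise $\beta,\delta,\delta'$ would generate a pentagon.)
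\end{enumerate}
The argument above covers these as well.

\begin{thm}[Kearnes and Kiss]
For a variety with a Taylor term, $\mathscr W$, $\mathscr B$ and
$\mathscr C$ are equivalent.
\end{thm}

\begin{proof}
Assume $\mathscr W$, and factor so that $\beta\wedge\delta=0$. If $\beta$
is abelian, then by (P3) and Theorem~\ref{main}~(3) the image of $\beta$
modulo $\delta$ is abelian and equals $(\beta\vee\delta)/\delta$. This
gives the forward direction of $\mathscr B$. It also gives $\mathscr C$,
since $\beta\vee\delta=\delta\circ\beta\circ\delta$ implies that
$\delta'=\delta\circ(\beta\wedge\delta')\circ\delta=\delta$. The backward
direction of $\mathscr B$ holds in every algebra: if
$(\beta\vee\delta)/\delta$ is abelian, then a $\beta,\beta$-matrix with
equal top entries has its bottom row in $\beta\wedge\delta=0$.

Conversely, the proof of (4)$\Rightarrow$(1) used (4) only in
Claim~\ref{shift}, to see that $(\beta\vee\delta)/\delta$ is abelian.
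Property $\mathscr B$ supplies this too. Property $\mathscr C$ gives
Claim~\ref{shift} at once, on taking
$\delta'=\delta\vee\Cg^{\m B}\bigl((b,a),(b,b)\bigr)$. So each of them
implies $\mathscr W$.
\end{proof}

\end{document}
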